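\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{\bf\em Remark}
\parskip\smallskipamount

\begin{document}

\title[Heavy traffic for Poisson hail]{Heavy traffic law\\ for Poisson hail with power law heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poisson hail is a system of interacting queues on $\IZ^d$ in which stones of random height pile up on a hot ground and melt from below. Stability at small arrival rates is known under a moment condition of order greater than $d+1$. We study the system near its critical rate $\lambda_c$. For stones with bounded bases and heights of tail index $\alpha\in(d+1,d+2)$, we prove in every dimension that the stationary workload is of order
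$((\lambda_c-\lambda)V(\lambda))^{-1/(\alpha-d-1)}$. Here $V(\lambda)$ is the volume of the set of slopes to which the ground can be tilted without losing stability. We also find the order of the workload and of the height fluctuations on every slope. It follows that the growth rate is a strictly convex $C^1$ function of the slope, and that the workload has, on average over slopes, the exponent given by the heuristics of Zhang and Krug. No assumption on the limit shape is needed.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the order of the stationary workload in the Poisson hail model of Baccelli and Foss \cite{BF} as the arrival rate approaches its critical value. The model has a server at each site of $\IZ^d$. Jobs, or stones, arrive at the sites according to independent Poisson processes of rate $\lambda$ and carry i.i.d.\ marks $(\tau,R)$. A stone arriving at $z$ has height $\tau\ge0$ and base $B=z+[-R,R]^d$. It lands on the earlier stones that meet its base, and the pile melts from below at unit rate. In queueing terms, the job needs all the servers in $B$ together for time $\tau$, and service is in order of arrival. We assume that the integer $R$ is bounded, that $\IP(R\ge1)>0$, and that for some $\alpha>d+1$
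\begin{equation}\label{tail}
c\,w^{-\alpha}\le \IP(\tau>w)\le C\,w^{-\alpha},\qquad w\ge1 .
\end{equation}
The variables $\tau$ and $R$ may be dependent.

We allow the ground to have a slope $p\in\IR^d$, so that it lies at level $p\cdot x$ at site $x$. The workload $W(t,x)$ is the height of the pile above the ground. When a stone with base $B$ arrives,
\begin{equation}\label{evol}
W(t,x)=\max_{y\in B}\{W(t-,y)+p\cdot(y-x)\}+\tau,\qquad x\in B,
\end{equation}
and at other times $W(t,x)$ decreases at unit rate until it is zero. The model of \cite{BF} is the flat case $p=0$. From an empty start, $W(t,0)$ increases stochastically to a limit $W_{p,\lambda}\in[0,\infty]$. The system is \emph{stable} if this limit is a.s.\ finite. Let $h_p(t)$ be the height of the pile at the origin when $\lambda=1$ and nothing melts, and let $H(p)=\lim_t\IE h_p(t)/t$. The critical rate is $\lambda_c(p)=1/H(p)$.

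Earlier work concerns small arrival rates. Stability was proved in \cite{BF} under an exponential moment condition. Foss, Konstantopoulos and Mountford \cite{FKM} reduced this to moments of order $d+1+\epsilon$, using greedy lattice animals \cite{JM}, and showed that $d+1$ cannot be lowered. Mountford and Wang \cite{MW} treated heights and radii with different tail indices. These results do not say how the queues behave near capacity. For one server with service times of finite variance, the workload is of order $(\lambda_c-\lambda)^{-1}$ \cite{Ki}. In the hail model a long job delays an ever wider set of servers, and the answer is different.

Write $\lambda_c=\lambda_c(0)$, and let $V(\lambda)$ be the Lebesgue measure of the set of slopes $\{p:\lambda<\lambda_c(p)\}$. The main result is

\begin{thm}\label{thm1}
Let $d\ge1$ and $d+1<\alpha<d+2$, and put
\[
\omega(\lambda)=\big((\lambda_c-\lambda)\,V(\lambda)\big)^{-1/(\alpha-d-1)} .
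\]
For every $\epsilon>0$ there is $L<\infty$ such that, for all $\lambda<\lambda_c$ close enough to $\lambda_c$,
\[
\IP\big(\omega(\lambda)/L\le W_{0,\lambda}\le L\,\omega(\lambda)\big)\ge1-\epsilon .
\]
\end{thm}

This is the flat case of a statement about all slopes. Define
\begin{gather*}
\Delta_p(r)=H(p+r)+H(p-r)-2H(p),\qquad Q_p(\delta)=\{r:\Delta_p(r)\le\delta\},\\
w_p(\delta)=\big(\delta\,|Q_p(\delta)|\big)^{-1/(\alpha-d-1)} .
\end{gather*}
The set $Q_p(\delta)$ is a symmetric convex body, and $Q_p(\delta)\subset Q_p(K\delta)\subset KQ_p(\delta)$ for $K\ge1$. So $w_p$ is a decreasing bijection of $(0,\infty)$. Its inverse $w\mapsto\delta_w$ satisfies
\begin{equation}\label{deltagrowth}
(w/u)^{(\alpha-d-1)/(d+1)}\le\delta_u/\delta_w\le(w/u)^{\alpha-d-1},\qquad u\le w .
\end{equation}
Put $n_w=w/\delta_w$, and let $F_p(t)$ be the least $w\ge1$ with $n_w\ge t$. The following condition always holds when $\alpha<d+2$, by \eqref{deltagrowth}: there are $A<\infty$ and $b\in(0,1)$ such that
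\begin{equation}\label{R}
\delta_u\le A(w/u)^b\,\delta_w,\qquad 1\le u\le w .
\end{equation}

\begin{thm}\label{thm2}
Let $\alpha>d+1$ and let $p$ be a slope at which \eqref{R} holds.

{\rm(i)} There are $c,C\in(0,\infty)$ such that, for all large $t$,
\[
cF_p(t)\le\inf_{a\in\IR}\IE|h_p(t)-a|\le\IE|h_p(t)-tH(p)|\le CF_p(t).
\]

{\rm(ii)} For every $\epsilon>0$ there is $L<\infty$ such that, whenever $\delta=1/\lambda-H(p)$ is positive and small enough,
\[
\IP\big(w_p(\delta)/L\le W_{p,\lambda}\le L\,w_p(\delta)\big)\ge1-\epsilon .
\]
\end{thm}

Comparing these estimates at neighbouring slopes gives information on $H$ itself.

\begin{thm}\label{thm3}
Let $d+1<\alpha<d+2$.

{\rm(i)} $H$ is strictly convex and continuously differentiable. More precisely, for each $P$ there are $\vartheta,c,C>0$ with
\[
c|r|^{1/\vartheta}\le\Delta_p(r)\le C|r|^{1+\vartheta},\qquad |p|\le P,\ |r|\le1 .
\]

{\rm(ii)} For every ball $I\subset\IR^d$ there are $c,C>0$ such that, for small $\delta$,
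\[
c\,\delta^{-(d+2)}\le\int_I w_p(\delta)^{2(\alpha-d-1)}\,dp\le C\,\delta^{-(d+2)} .
\]
\end{thm}

\begin{remark}
If $\Delta_p(r)$ is of order $|r|^2$ near $r=0$, then \eqref{R} holds for all $\alpha<2+3d/2$, and
\begin{equation}\label{flory}
w_p(\delta)\asymp\delta^{-\frac{d+2}{2(\alpha-d-1)}},\qquad F_p(t)\asymp t^{\frac{d+2}{2\alpha-d}} .
\end{equation}
The second exponent is the one predicted by Zhang \cite{Z} and Krug \cite{Kr} for interfaces with power law noise; see also \cite{BBP}. For last passage percolation, Hambly and Martin \cite{HM} treated the range of infinite variance, and \cite{GGN,BSV} the critical tail; the range of linear growth is described as open in \cite{GGN}. When $\alpha<d+2$, Theorem \ref{thm3}(ii) shows that the first exponent in \eqref{flory} is exact on average over any ball of slopes. By Alexandrov's theorem on second derivatives of convex functions, both upper bounds in \eqref{flory} hold at almost every slope.
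\end{remark}

\begin{remark}
On flat ground, Theorems \ref{thm1} and \ref{thm3} place the workload between the powers $-(1+\epsilon)/(\alpha-d-1)$ and $-(d+1-\epsilon)/(\alpha-d-1)$ of $\lambda_c-\lambda$, for some $\epsilon>0$. It thus grows polynomially faster than for one server, although $\tau$ has finite variance. We do not prove that \eqref{flory} holds at the particular slope $p=0$. By Theorem \ref{thm1}, the question is whether $V(\lambda)\asymp(\lambda_c-\lambda)^{d/2}$, and this remains open.
\end{remark}

Regularity of limit shapes has recently been proved by other means for planar first passage percolation with exponential weights \cite{O}, and differentiability for the planar corner growth model \cite{JRS}. Our proofs borrow several ideas. Lemma \ref{super} is an inequality of infimum convolution type \cite{Mau}. It controls the randomness of the arrivals through monotonicity and waiting, as do Aldous \cite{Ald} and Sudijono \cite{S}. Lemma \ref{insert} is a relative of the insertion estimate of \cite{BSV}. Section \ref{steer} adapts Alexander's convex hull method \cite{Al}, and Section \ref{reg} rests on an engulfing property like that in Monge--Amp\`ere theory \cite{GH}. The usual form of Alexander's method loses a logarithm, which would be fatal for Theorems \ref{thm1} and \ref{thm3}. We avoid this loss in Section \ref{cut} by cutting paths at their record stones.

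We end the introduction with the path representation of \cite{BF,FKM}. From now on stones arrive at rate one.

\begin{definition}
A \emph{path} is a piecewise constant, right-continuous map $\gamma:[s,t]\to\IZ^d$ which jumps only on the arrival of a stone whose base contains the sites before and after the jump. It \emph{collects} the stones arriving at times $s'\in(s,t]$ whose base contains $\gamma(s')$. Its duration is $T(\gamma)=t-s$ and its displacement is $x(\gamma)=\gamma(t)-\gamma(s)$.
\end{definition}

For a function $f\ge0$ let
\[
h_p^f(t)=\max_\gamma\Big\{\sum f(\tau)+p\cdot x(\gamma)\Big\},
\]
where $\gamma$ runs over paths on $[0,t]$ from the origin and the sum is over the stones collected. A superscript $w$ stands for $f(\tau)=\tau\wedge w$, and no superscript for $f(\tau)=\tau$. Iterating \eqref{evol} and reversing time shows that this $h_p(t)$ has the law of the pile height. After a change of time scale it also gives
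\begin{equation}\label{Wrep}
W_{p,\lambda}\overset{d}{=}\sup_{t\ge0}\{h_p(t)-t/\lambda\}.
\end{equation}

We use three elementary facts.

(a) An optimal path can be continued from its endpoint, so $h^f_p(s+t)$ is at least $h^f_p(s)$ plus an independent copy of $h^f_p(t)$. This also holds when $s$ is a stopping time. Hence $H^f(p):=\sup_t\IE h_p^f(t)/t$ is a limit, and $\liminf h^f_p(t)/t\ge H^f(p)$ a.s.

(b) The expected number of paths on $[0,t]$ from the origin that collect $k$ stones is at most $(Ct)^k/k!$. So the largest number $\nu(t)$ of stones they collect satisfies $\IE e^{K\nu(t)}\le e^{C_Kt}$ for each $K$.

(c) By waiting for suitable stones, a path can go from $x$ to $y$ in mean time at most $C|x-y|$.

Theorem 1 of \cite{FKM} states that the flat system is stable for small $\lambda$ if $\tau$ and $R$ have finite moments of order $d+1+\epsilon$. With \eqref{Wrep} and (a), this gives $H(0)<\infty$. It follows that $H$ is finite, convex, even and Lipschitz, and that $H(p)\ge c|p|$. By (a) the system is unstable for $\lambda>\lambda_c(p)$. Theorem \ref{thm2} shows that it is stable for $\lambda<\lambda_c(p)$.

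\section{Greedy paths and their exponential moments}\label{greedy}

Until Section \ref{reg} we fix a slope $p$ with $|p|\le P$ at which \eqref{R} holds. Constants depend only on $d$, the law of $(\tau,R)$, $P$, $A$ and $b$. We write $H=H(p)$, $F=F_p$, $Q_w=Q_p(\delta_w)$ and
\[
\|x\|_w=\max_{r\in Q_w}r\cdot x .
\]
We fix a subgradient $v$ of $H$ at $p$, so that
\begin{equation}\label{sub}
0\le H(p+r)-H-r\cdot v\le\Delta_p(r).
\end{equation}
Since $H$ is Lipschitz and $H(r)\ge c|r|$, we have $c\le\delta_1\le C$. For $w\ge1$ we then have
\begin{equation}\label{basic}
c\,w^{-b}\le\delta_w\le C,\qquad c\,\delta_w|x|\le\|x\|_w\le C|x|,\qquad \frac{n_w\,w^d}{|Q_w|}=w^\alpha .
\end{equation}
Let $Q$ be a symmetric convex body inside a fixed ball, with support function $\|\cdot\|$. By John's theorem, $\{\|x\|\le1\}$ has volume of order $1/|Q|$. Comparing sums with integrals gives, for $z\in\IR^d$,
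\begin{equation}\label{count}
\sum_{x\in\IZ^d}e^{-\|x-z\|/U}\le\frac{CU^d}{|Q|},\qquad \#\{x\in\IZ^d:\|x-z\|\le U\}\ge\frac{cU^d}{|Q|},
\end{equation}
the first for $U\ge1/2$ and the second for large $U$.

The \emph{score} of a path is
\[
S^f(\gamma)=\sum f(\tau)+p\cdot x(\gamma)-H\,T(\gamma).
\]
We set $M^f_r(t)=h^f_{p+r}(t)-t(H+r\cdot v)$ and omit the subscript when $r=0$. Thus $M^f(t)$ is the best score on $[0,t]$ of a path from the origin.

\begin{definition}
For $U\ge1$, $\epsilon\ge0$ and $Q\subset\IR^d$, the function $f$ is \emph{$(U,\epsilon,Q)$-tame} if
\[
\IE\exp\{M^f_r(t)/U\}\le e^{\epsilon t/U}\qquad\text{for all }t\ge0,\ r\in Q .
\]
\end{definition}

By Jensen's inequality, tameness persists when $U$ is increased. Suppose that the $f_j$ are $(U,\epsilon_j,Q)$-tame and that $f\le\sum a_jf_j$, where $a_j\ge0$ and $\sum a_j=1$. Then $M_r^f\le\sum a_jM_r^{f_j}$, and by H\"older's inequality $f$ is $(U,\sum a_j\epsilon_j,Q)$-tame.

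Our first tame function will be
\[
\phi_U(\tau)=U\log(1+\tau/U),\qquad 0\le\tau-\phi_U(\tau)\le\tau\wedge(\tau^2/U).
\]
A \emph{profile} is a function $\eta:\IZ^d\to\IR\cup\{-\infty\}$ whose support $\{\eta>-\infty\}$ is finite and nonempty. A stone with base $B$ and height $a$ acts on it by replacing $\eta(y)$, for $y\in B$, by $\max_{y'\in B}\{\eta(y')+p\cdot(y-y')\}+a$. This action is monotone and never lowers $\eta$.

Fix $f(\tau)=\tau\wedge u$ with $u\in[1,\infty]$, a Lipschitz function $k$ on $\IZ^d$, and $N,L>0$. Let $\eta_s$ be obtained from $\eta$ by applying the stones of $(0,s]$ with heights $f(\tau)$. Put
\[
\psi_0(s,\eta)=\IE\max_y\{\eta_s(y)+k(y)\},\qquad \psi(s,\eta)=\frac1N\int_0^N\psi_0(s+s',\eta)\,ds' .
\]
As $\psi_0$ increases in $s$,
\begin{equation}\label{incr}
\psi(s+1,\eta)-\psi(s,\eta)\le N^{-1}\{\psi_0(s+N+1,\eta)-\psi_0(s,\eta)\}.
\end{equation}
Let $\eta^\circ$ be $0$ at the origin and $-\infty$ elsewhere. Let $\zeta_t$ be obtained from $\eta^\circ$ by applying the stones of $(0,t]$ with heights $\phi_U(f(\tau))$, keeping all values outside $[-L,L]^d$ at $-\infty$.

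\begin{lemma}\label{super}
There is $c_1>0$, depending only on the law of $R$, with the following property. Suppose that $\beta\ge1$ and that
\[
\psi(s+1,\eta)-\psi(s,\eta)\le c_1U\log\beta
\]
for all $s\le\beta t$ and all $\eta$ supported in $[-L,L]^d$. Then
\[
\IE\exp\{\psi(0,\zeta_t)/U\}\le\exp\{\psi(\beta t,\eta^\circ)/U\}.
\]
\end{lemma}

\begin{proof}
Fix such $s$ and $\eta$. Let $g_B(a)$ be the increase in $\psi(s,\eta)$ when a stone with base $B$ and height $a$ is applied to $\eta$. Only finitely many bases meet the support of $\eta$. Conditioning on the first arrival among them gives the backward equation
\begin{equation}\label{backward}
\partial_s\psi(s,\eta)=\sum_{z\in\IZ^d}\IE\,g_{z+[-R,R]^d}(f(\tau)).
\end{equation}

There are finitely many radii, so a stone with any given possible base $B$ arrives in $(0,1]$ with probability at least some $c_1>0$. By monotonicity,
\[
c_1g_B(0)\le\IE\psi(s,\eta_1)-\psi(s,\eta)=\psi(s+1,\eta)-\psi(s,\eta).
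\]
Hence $e^{g_B(0)/U}\le\beta$.

The function $\tilde g(a)=g_B(a)-g_B(0)$ is convex, with $0\le\tilde g(a)\le a$. Since $\phi_U(a)/a$ is at most one and decreasing,
\[
\tilde g(\phi_U(a))\le\frac{\phi_U(a)}{a}\,\tilde g(a)\le\phi_U(\tilde g(a)).
\]
Using $e^y-1\le ye^y$, we obtain
\[
e^{g_B(\phi_U(a))/U}-1\le e^{g_B(0)/U}\big(1+\tilde g(a)/U\big)-1\le\beta\,g_B(a)/U .
\]
Restricting a profile to the box only lowers $\psi$. So, by \eqref{backward}, the process $\exp\{\psi(\beta(t-s),\zeta_s)/U\}$, $0\le s\le t$, has nonpositive drift. It is nonnegative and has bounded jump rate, and is therefore a supermartingale.
\end{proof}

\begin{cor}\label{phitame}
For $U\ge1$, the function $\phi_U$ is $(U,C/U,\{0\})$-tame. It is also $(U,\delta_w+C/U,Q_w)$-tame for every $w\ge1$.
\end{cor}

\begin{proof}
Take $u=\infty$ and $k=0$, and put $m(s)=\IE h_p(s)\le Hs$. Then $\psi_0(s,\eta)\ge\max\eta+m(s)$. With probability at least $1/2$, every site of $[-L,L]^d$ can be reached from the origin by some fixed time $t_L$. So, for $\eta$ supported in this box,
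\[
\psi_0(s,\eta)-\max\eta\le2m(s+t_L)+CL\le2Hs+C_L .
\]
By \eqref{incr}, Lemma \ref{super} applies for large $N$ with $\log\beta=(2H+1)/(c_1U)$. It gives
\[
U\log\IE e^{\max\zeta_t/U}\le\frac1N\int_0^N\{m(\beta t+s)-m(s)\}\,ds .
\]
Let $N\to\infty$ and then $L\to\infty$. We get
\[
U\log\IE\exp\{h_p^{\phi_U}(t)/U\}\le\beta tH\le t(H+C/U).
\]
This argument did not use \eqref{R}. Applying it at the slopes $p+r$, $r\in Q_w$, and using \eqref{sub} gives the second claim.
\end{proof}

The next lemma bounds the effect of a bonus for rare stones.

\begin{lemma}\label{insert}
Let $Q$ be as in \eqref{count}, and let $1\le u\le U$. Suppose that $f$ is $(U,\epsilon,Q)$-tame and that $f\le U+\phi_U$. Then $f(\tau)+KU\I_{\tau\ge u-2}$ is
\[
\big(U,\ \epsilon+C_K\,u^{-\alpha}U^{d+1}/|Q|,\ Q/2\big)\text{-tame}.
\]
\end{lemma}

\begin{proof}
Fix $r\in Q/2$. Let $G(t,x)$ be the maximum of $S^f(\gamma)+r\cdot(x-vt)$ over paths from $(0,0)$ to $(t,x)$. For any $r'\in Q/2$ we have $G(t,x)\le M^f_{r+r'}(t)-r'\cdot(x-vt)$. Choosing the best $r'$ for each $x$ and using \eqref{count},
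\[
\sum_x\IE e^{G(t,x)/U}\le e^{\epsilon t/U}\sum_xe^{-\|x-vt\|/2U}\le Ce^{\epsilon t/U}U^d/|Q| .
\]
Cut a path at the stones with $\tau\ge u-2$ that it collects. Bound the maximum over paths by the sum over the possible sequences of these stones, and over the sites at which the path enters and leaves them. Each such stone contributes a factor at most $Ce^K(1+\tau/U)$, and by \eqref{tail}
\[
\IE[(1+\tau/U);\,\tau\ge u-2]\le Cu^{-\alpha}.
\]
The pieces between the stones lie in disjoint time intervals, and the last piece has a free endpoint. The multivariate Mecke formula \cite[Theorem 4.4]{LP} therefore bounds the required exponential moment by
\[
e^{\epsilon t/U}\sum_{j\ge0}\frac{t^j}{j!}\Big(\frac{C_Ku^{-\alpha}U^d}{|Q|}\Big)^j .\qedhere
\]
\end{proof}

We now recover the true heights as convex combinations. Fix $\sigma\in(\sqrt b,1)$.

\begin{prop}\label{trunc}
{\rm(i)} For $1\le u\le U$ there is a function $\tilde f$ such that
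\[
\tau\wedge u\le\tfrac12\phi_U(\tau\wedge u)+\tfrac12\tilde f(\tau)
\]
and $\tilde f$ is $(U,\ C/U+C(u/U)^\sigma\delta_u,\ \{0\})$-tame.

{\rm(ii)} For $w\ge1$, the function $\tau\wedge w$ is $(w,C\delta_w,Q_w/2)$-tame.

{\rm(iii)} For $w\ge1$ and all $r\in\IR^d$,
\[
H(p+r/2)\le\tfrac12H^w(p+r)+\tfrac12H+C\delta_w .
\]
\end{prop}

\begin{proof}
For $y\ge1$ let $f_y(\tau)=\phi_y(\tau)+Ky\I_{\tau\ge y-2}$, with $K$ chosen below. We have $y^{d+1-\alpha}/|Q_y|=\delta_y$ and $1/y\le C\delta_y$. So Corollary \ref{phitame} and Lemma \ref{insert} show that $f_y$ is $(y,C_K\delta_y,Q_y/2)$-tame.

Let $y$ run over the numbers $u2^{-j}\ge1$, $j\ge0$. Put $a_y=\frac12(1-2^{-\sigma})(y/U)^\sigma$, so that $a:=\sum a_y\le\frac12$. We claim that, for a suitable constant $K$,
\begin{equation}\label{mix}
\tau\le(1-a)\phi_U(\tau)+\sum_ya_yf_y(\tau),\qquad0\le\tau\le u .
\end{equation}
Let $y_0$ be the largest $y$ with $y-2\le\tau$. Then $\tau\le2y_0$. Without the indicator terms, the right side of \eqref{mix} falls short of $\tau$ by at most
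\[
\frac{\tau^2}U+\sum_{y\le y_0}a_y\tau+\sum_{y>y_0}a_y\frac{\tau^2}y\le Ca_{y_0}y_0,
\]
since $0<\sigma<1$. The indicator term at $y_0$ covers this when $K=C$.

Take $\tilde f=(1-2a)\phi_U+2\sum a_yf_y$. By \eqref{R} and $\sigma>b$ we have $\sum a_y\delta_y\le C(u/U)^\sigma\delta_u$, which proves (i). For (ii), use \eqref{mix} with $u=U=w$ and note that $Q_y\supset Q_w$.

For (iii), put $\theta=(\alpha-d-1)/(d+1)$, and for $j\ge0$ put $u_j=2^jw$, $U_j=2^{\theta j}u_j$ and $a_j'=(1-2^{-\theta})2^{-\theta j}$. Let
\[
g_j(\tau)=\tau\wedge w+\frac{2U_j}{1-2^{-\theta}}\,\I_{\tau\ge u_j-2}.
\]
As $u_j^{-\alpha}U_j^{d+1}=w^{d+1-\alpha}$, part (ii) and Lemma \ref{insert} give $\IE M^{g_j}(t)\le C\delta_wt$. Also $\sum a_j'=1$ and $\sum a_j'g_j\ge\tau\wedge w+2(\tau-w)^+$. So $\tau\le\frac12(\tau\wedge w)+\frac12\sum a'_jg_j$, and
\[
h_{p+r/2}(t)\le\tfrac12h^w_{p+r}(t)+\tfrac12\sum_ja_j'h_p^{g_j}(t).
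\]
Take expectations, divide by $t$ and let $t\to\infty$.
\end{proof}

\section{Cutting paths at record stones}\label{cut}

We need a deterministic measure of the cost of travelling from $(0,0)$ to $(t,x)$. Since $x$ may be out of reach, we allow the path to miss its target for a penalty. Choose a constant $\kappa\ge1$ that exceeds $|r|$ and $|H(p+r)-H|$ for all $r\in Q_1$. For $t\ge0$ and $x\in\IR^d$ define
\begin{align*}
\hat e_w(t,x)&=-\IE\max_\gamma\{S^w(\gamma)-\kappa|\gamma(t)-x|\},\\
e_w(t,x)&=\inf_{s\ge0}\{\hat e_w(s,x)+\kappa|s-t|\},
\end{align*}
where $\gamma$ runs over paths on $[0,t]$ from the origin. Both functions decrease in $w$, and concatenation shows that both are subadditive in $(t,x)$. The function $e_w$ is Lipschitz, and the constant path gives $e_w(t,x)\le Ht+\kappa|x|$.

For $r\in Q_w$, the bound $\IE h_{p+r}(s)\le sH(p+r)$ gives
\[
\hat e_w(s,x)\ge r\cdot x-s(H(p+r)-H).
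\]
With \eqref{sub} and the choice of $\kappa$, this yields
\begin{equation}\label{elow}
\hat e_w\ge0,\qquad e_w(t,x)\ge\max\{0,\ \|x-vt\|_w-\delta_wt\}.
\end{equation}
We write $e_w(\gamma)=e_w(T(\gamma),x(\gamma))$, and in this section $n=n_w$. A \emph{$K$-tube} is a set
\[
\{(s,y):\ jn\le s\le(j+1)n,\ \|y-z-vs\|_w\le Kw\},\qquad j\in\IZ,\ z\in\IR^d .
\]
The next proposition says that no path in a tube does much better than its cost allows.

\begin{prop}\label{chain}
There are constants $C_0$ and $C$ such that, for all $K\ge1$, all $w\ge w_0(K)$ and every $K$-tube, the variable
\[
Y=\sup\{S^w(\gamma)+\tfrac12e_w(\gamma):\ \gamma\text{ a path lying in the tube}\}
\]
satisfies $\IE\exp\{Y/(C_0w)\}\le CK^{2d}$.
\end{prop}

\begin{proof}
The \emph{levels} are the numbers $u=w2^{-j}\ge1$, $j\ge0$. The level of a stone is the least level $u$ with $\tau\wedge w\le u$. To the level $u$ we attach the number $U=w^\sigma u^{1-\sigma}$, so that $u\le U\le w$ and $\sum_uU\le Cw$.

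\emph{One pair of points.} Fix a level $u$ and two space-time points whose difference is $(t,x)$, with $0\le t\le n$. Let $G^f$ be the best score $S^f$ of a path between them that stays in the tube, or $-\infty$ if there is none. We show that
\begin{equation}\label{pair}
U\log\IE\exp\{(G^u+\tfrac12e_w(t,x))/U\}\le C\epsilon_u,
\end{equation}
where
\[
\epsilon_u=U+\frac{n\log n}U+w(u/w)^{\sigma^2-b}.
\]

Move the first point to the origin. By \eqref{basic}, paths in the tube stay in $[-L,L]^d$ with $L=CKn$. We apply Lemma \ref{super} with $f(\tau)=\tau\wedge u$, $k(y)=-\kappa|y-x|$ and $N=U$.

The difference in braces in \eqref{incr} is at most $\IE\max_y\chi_y$. Here $y$ runs over the support of $\eta_s$, and $\chi_y$ is the maximum of $\sum(\tau\wedge u)+p\cdot x(\gamma)+\kappa|x(\gamma)|$ over paths on $[s,s+N+1]$ from $y$. By Proposition \ref{trunc}(ii), fact (b) and the Cauchy--Schwarz inequality, $\IE e^{\chi_y/2u}\le e^{CN/u}$. The $\chi_y$ are independent of $\eta_s$. For $s\le2n$ and $w\ge w_0(K)$, the support of $\eta_s$ has mean size at most $n^{3d}$. Hence
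\[
\IE\max_y\chi_y\le C(N+u\log n).
\]
So the lemma applies with $\log\beta=C(\log n)/U$. We have $\beta\le2$ for large $w$, since $U\ge w^\sigma$ and $n\le Cw^{1+b}$.

Put $s^*=(\beta-1)t+U$. We have $\psi(0,\zeta_t)\ge\zeta_t(x)$ and
\[
\psi(\beta t,\eta^\circ)\le(t+s^*)H-\hat e_w(t+s^*,x)\le tH-e_w(t,x)+(H+\kappa)s^* .
\]
The lemma thus gives, for $g(\tau)=\phi_U(\tau\wedge u)$,
\[
U\log\IE\exp\{(G^g+e_w(t,x))/U\}\le Cs^*\le C\epsilon_u .
\]
By Proposition \ref{trunc}(i), $G^u\le\frac12G^g+\frac12M^{\tilde f}(t)$. By the same proposition and \eqref{R},
\[
U\log\IE e^{M^{\tilde f}(t)/U}\le Cn/U+Cn(u/w)^{\sigma^2}\delta_u\le C\epsilon_u .
\]
The Cauchy--Schwarz inequality now gives \eqref{pair}.

\emph{All pairs at one level.} Consider two stones of level at least $u$ whose bases meet the tube, and a site in each base. Let $Y_u$ be the maximum of $G^u+\frac12e_w(t,x)$ over all pairs of space-time points obtained in this way, where only the stones arriving strictly between them are counted. By \eqref{tail}, \eqref{basic} and \eqref{count}, the mean number of stones concerned is at most
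\[
Cu^{-\alpha}n(Kw)^d/|Q_w|=CK^d(w/u)^\alpha .
\]
The Mecke formula and \eqref{pair} give
\begin{equation}\label{Yu}
\IE e^{Y_u^+/U}\le CK^{2d}(w/u)^{2\alpha}e^{C\epsilon_u/U}.
\end{equation}

\emph{Records.} Let $\gamma$ be a path in the tube. Mark the first stone it collects, then the first later stone of strictly higher level, and so on, until the highest level on $\gamma$ is reached. Do the same backwards from the last stone it collects. At most two stones of each level are marked. Cut $\gamma$ at the marked stones.

Consider a piece between consecutive marked stones, and let $u$ be the lower of their levels. All stones inside the piece have level at most $u$, so $S^w+\frac12e_w\le Y_u$ for this piece. Each $u$ occurs for at most two pieces. The initial and final pieces are constant and collect nothing, so $S^w+\frac12e_w\le0$ for them. A marked stone of level $u$, with the jump made there, contributes at most $u+C$. By subadditivity of $e_w$,
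\[
Y\le2\sum_uY_u^++Cw .
\]
Choose $C_0$ with $\sum_u2U\le C_0w$, and apply H\"older's inequality with the weights $2U/(C_0w)$. Since $\sigma^2>b$ and $n\le Cw^{1+b}$, we have $\sum_u\epsilon_u\le Cw$. Also $\sum_uU\log(w/u)\le Cw$. The result follows from \eqref{Yu}.
\end{proof}

For a constant $K$, fixed in the next proof, a \emph{$w$-step} is a pair $(t,x)$ with $0\le t\le n_w$ and $\|x-vt\|_w\le2Kw$.

\begin{cor}\label{long}
Let $w$ be large. Suppose that $a\in\IR$ and $r\in\IR^d$ satisfy
\[
at+r\cdot x\le e_w(t,x)+w\qquad\text{for all $w$-steps }(t,x).
\]
Then $H(p+r/8)-H\le C\delta_w-a/8$.
\end{cor}

\begin{proof}
Cut a path $\gamma$ on $[0,Jn]$ from the origin into pieces $\gamma_1,\dots,\gamma_k$. A piece ends as soon as the time is a multiple of $n$ or $\|x(\gamma_i)-vT(\gamma_i)\|_w\ge Kw$. Then $k\ge J$, and each $(T(\gamma_i),x(\gamma_i))$ is a $w$-step. Fix a maximal $Kw$-separated subset of $(\IR^d,\|\cdot\|_w)$. Each piece lies in a $3K$-tube whose centre $z$ belongs to this set. These tubes can be assigned so that at most $C^k$ sequences of $k$ tubes occur, with $C$ independent of $K$.

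Put $y_i=S^w(\gamma_i)+\frac12e_w(\gamma_i)$. Fix a sequence of tubes and integers $j_1,\dots,j_k\ge0$. We claim that the probability that some path has these tubes and has $\lceil y_i^+/(C_0w)\rceil=j_i$ for all $i$ is at most $\prod_i(CK^{2d}e^{-j_i})$.

To see this, let $t_0=0$. If $j_i=0$, let $t_i=t_{i-1}$. Otherwise let $t_i$ be the infimum of the end times of the paths in the $i$th tube which start no earlier than $t_{i-1}$ and have $S^w+\frac12e_w>(j_i-1)C_0w$. These are stopping times, and they are all finite on the event in question. The strong Markov property and Proposition \ref{chain} prove the claim.

Sum over the tubes, the $j_i$ and $k\ge J$. We find that, outside an event of probability $2^{1-J}$, every path satisfies
\[
\sum_iy_i\le C_1kw\log(2K),
\]
with $C_1$ independent of $K$. By \eqref{elow}, at least $k-J$ of the pieces have $e_w(\gamma_i)\ge(K-1)w$. Fix $K$ so large that $K-1\ge4C_1\log(2K)+1$. Then
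\begin{align*}
S^w(\gamma)=\sum_i\big(y_i-\tfrac12e_w(\gamma_i)\big)
&\le CJw-\tfrac14\sum_i\big(e_w(\gamma_i)+w\big)\\
&\le(C\delta_w-a/4)Jn-r\cdot x(\gamma)/4 .
\end{align*}
Letting $J\to\infty$ and using fact (a), we get $H^w(p+r/4)-H\le C\delta_w-a/4$. Now apply Proposition \ref{trunc}(iii).
\end{proof}

\section{The cost of reaching a site}\label{steer}

The velocities that cost at most $\delta_w$ per unit time in the long run form the compact convex set
\[
Z_w=\{\xi\in\IR^d:\ r\cdot\xi\le\delta_w+H(p+r)-H\ \text{ for all }r\in\IR^d\}.
\]
We show that many of them can already be realized on the time scale $n_w$. Put $c_0=1/(2d+2)$.

\begin{lemma}\label{ball}
For $w\ge1$ there is $v_w$ such that $\|v_w-v\|_w\le2\delta_w$ and $Z_w$ contains every $\xi$ with $\|\xi-v_w\|_w\le c_0\delta_w$.
\end{lemma}

\begin{proof}
We have $v\in Z_w$, and by \eqref{sub} every $\xi\in Z_w$ satisfies $\|\xi-v\|_w\le2\delta_w$. Let $r$ lie on the boundary of $Q_w$. Replacing $r$ by $-r$ if necessary, we have $H(p+r)-H-r\cdot v\ge\delta_w/2$. Let $\xi_1$ be a subgradient of $H$ at $p+r$, and put $\rho=r\cdot(\xi_1-v)\ge\delta_w/2$. For all $r'$,
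\[
r'\cdot\xi_1-H(p+r')+H\le r\cdot\xi_1-H(p+r)+H\le\rho .
\]
So $\xi=v+(\delta_w/2\rho)(\xi_1-v)$ belongs to $Z_w$, and $r\cdot(\xi-v)=\delta_w/2$. Comparing support functions gives
\[
Z_w-Z_w\supset\{\xi:\|\xi\|_w\le\delta_w/2\}.
\]
Let $v_w$ be the centroid of $Z_w$. The classical inclusion $-(Z_w-v_w)\subset d(Z_w-v_w)$ gives $Z_w-Z_w\subset(d+1)(Z_w-v_w)$, which completes the proof.
\end{proof}

With $K$ as in Corollary \ref{long}, put $\ell=4(d+2)(K+1)/c_0$ and
\[
\mathcal T_w=\{(t,x):\ \ell n_w\le t\le2\ell n_w,\ \|x-v_wt\|_w\le\tfrac12c_0\delta_wt\}.
\]

\begin{prop}\label{cost}
For all $w\ge1$ and $(t,x)\in\mathcal T_w$ we have $e_w(t,x)\le Cw$.
\end{prop}

\begin{proof}
Let $w$ be large and $\xi\in Z_w$. If $(a,r)$ satisfies the hypothesis of Corollary \ref{long}, then
\[
r\cdot\xi/8\le\delta_w+H(p+r/8)-H\le C\delta_w-a/8 .
\]
So $a+r\cdot\xi\le C_2\delta_w$ for a constant $C_2$. As $(t,x)$ runs over the $w$-steps, the points $(t,x)/(e_w(t,x)+w)$ form a compact set containing $0$. By separation, its convex hull contains $(1,\xi)/(C_2\delta_w)$. Carath\'eodory's theorem provides $d+2$ steps $(t_i,x_i)$ and numbers $a_i\ge0$ with
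\[
(1,\xi)=\sum a_i(t_i,x_i),\qquad\sum a_ie_w(t_i,x_i)\le C_2\delta_w .
\]
For $T\ge0$, round each $Ta_i$ down to an integer and use subadditivity. We obtain a remainder $(t',x')$ such that
\begin{gather}
e_w(T-t',T\xi-x')\le C_2\delta_wT,\label{round}\\
0\le t'\le(d+2)n_w,\qquad\|x'-vt'\|_w\le2(d+2)Kw .\notag
\end{gather}

The remainder will be dealt with on a smaller scale. Let $E(w)$ be the supremum of $e_w$ on $\mathcal T_w$. Let $u=w/\Lambda$, where the constant $\Lambda$ satisfies $(c_0/2+4/\Lambda)/(1-1/\Lambda)\le c_0$. Given $(t,x)\in\mathcal T_w$, put
\[
t_0=\ell n_u,\qquad T=t-t_0,\qquad\xi=(x-t_0v_u)/T .
\]
We have $t_0\le t/\Lambda$ and $t_0\delta_u=\ell u\le t\delta_w/\Lambda$. Since $\|\cdot\|_w\le\|\cdot\|_u$, we also have $\|v_w-v_u\|_w\le4\delta_u$. Hence
\[
\|\xi-v_w\|_w\le(\tfrac12c_0\delta_wt+4t_0\delta_u)/T\le c_0\delta_w,
\]
and so $\xi\in Z_w\subset Z_u$.

Apply \eqref{round} with $u$ in place of $w$, and write
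\[
(t,x)=(T-t',T\xi-x')+(t_0+t',t_0v_u+x').
\]
The second term lies in $\mathcal T_u$, because $t'\le\ell n_u$ and
\[
\|x'-v_ut'\|_u\le2(d+2)(K+1)u=\tfrac12c_0\delta_ut_0 .
\]
As $e_w\le e_u$ and $\delta_uT\le Cw$ by \eqref{deltagrowth}, we conclude that $E(w)\le E(w/\Lambda)+Cw$ for large $w$. Since $E$ is bounded on bounded subsets of $[1,\infty)$, the proposition follows by iteration.
\end{proof}

For $1\le w\le\infty$ let
\[
D^w(t)=-\IE M^w(t)=tH-\IE h^w_p(t),
\]
where $w=\infty$ means no truncation. This quantity is nonnegative and decreases in $w$.

\begin{cor}\label{reach}
{\rm(i)} For all $t\ge0$ and $F(t)\le w\le\infty$ we have $\IE|M^w(t)|\le CF(t)$.

{\rm(ii)} There is $C_3$ such that, for large $w$ and $(t,x)\in\mathcal T_w$ with $x\in\IZ^d$, the following has probability at least $1/2$: some path from $(0,0)$ to $(t+C_3w,x)$ has score at least $-C_3w$.
\end{cor}

\begin{proof}
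By Proposition \ref{cost} and \eqref{elow}, for each $(t,x)\in\mathcal T_w$ there is $s$ with
\begin{equation}\label{nearby}
|s-t|\le C_4w,\qquad\hat e_w(s,x)\le C_4w .
\end{equation}
Note also that $w/n_w=\delta_w\to0$ as $w\to\infty$.

(i) The claim is clear for bounded $t$. For large $t$ choose $u$ with $2\ell n_u=t$, so that $u\le F(t)$. Apply \eqref{nearby} to the point $(t-C_4u)(1,v_u)\in\mathcal T_u$. This gives $s\in[t-2C_4u,t]$ with $D^u(s)\le C_4u$. Since $h^u_p$ increases with time,
\[
D^{F(t)}(t)\le D^u(t)\le D^u(s)+H(t-s)\le CF(t).
\]
Proposition \ref{trunc}(ii) gives $\IE M^{F(t)}(t)^+\le CF(t)$, and therefore $\IE M^{F(t)}(t)^-\le CF(t)$. For $w\ge F(t)$ we have $M^w\ge M^{F(t)}$ and $\IE M^w(t)\le0$. Hence $\IE|M^w(t)|\le2\IE M^w(t)^-\le CF(t)$.

(ii) Let $\gamma$ attain the maximum in the definition of $\hat e_w(s,x)$. We have $S^w(\gamma)\le M^w(s)$, and $\IE M^w(s)^+\le Cw$ by Proposition \ref{trunc}(ii). So \eqref{nearby} gives
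\[
\IE\big[S^w(\gamma)^-+|\gamma(s)-x|\big]\le Cw .
\]
Continue $\gamma$ to $x$ using fact (c), and then let it wait there. Markov's inequality completes the proof.
\end{proof}

\section{Workload bounds and proofs of Theorems \ref{thm1} and \ref{thm2}}

From \eqref{deltagrowth} we have, for $K\ge1$ and $t\ge n_1$,
\begin{equation}\label{Fgrowth}
K^{1/(\alpha-d)}F(t)\le F(Kt)\le K^{(d+1)/\alpha}F(t).
\end{equation}
The lower bounds come from a single tall stone within reach of the origin.

\begin{prop}\label{lower}
For all large $t$ and all $L\ge1$,
\[
\IP(M(t)\ge LF(t))\ge cL^{-\alpha}\qquad\text{and}\qquad D^{F(t)}(t)\ge cF(t).
\]
\end{prop}

\begin{proof}
Choose $w$ with $3\ell n_w=t$, so that $w\le F(t)\le Cw$. Consider the stones of height greater than $C'Lw$ that arrive at space-time points $(s,x)\in\mathcal T_w+(C_3w,0)$, where $C'$ is a large constant. By \eqref{tail}, \eqref{basic} and \eqref{count}, their number is Poisson with a mean $\mu$ of order $L^{-\alpha}$.

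Call such a stone \emph{good} if some path from $(0,0)$ reaches $x$ at time $s-$ with score at least $-C_3w$, and some path on $[s,t]$ from $x$ has score at least $-Cw$. These two events are independent. By Corollary \ref{reach}, each has probability at least $1/2$ when $C$ is large. So the number of good stones has mean at least $\mu/4$, by the Mecke formula, and its second moment is at most $\mu+\mu^2$. It is therefore positive with probability at least $cL^{-\alpha}$. In that case $M(t)\ge LF(t)$, provided that $C'$ is large enough.

By Proposition \ref{trunc}(ii), $\IP(M^{F(t)}(t)\ge LF(t)/2)\le Ce^{-L/2}$. Fix $L$ so that this is less than half of $cL^{-\alpha}$. Then the nonnegative variable $M(t)-M^{F(t)}(t)$ has mean at least $cF(t)$. As $\IE M(t)\le0$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) The upper bound is Corollary \ref{reach}(i). It implies that $M(t)\le2CF(t)$ with probability at least $1/2$. By Proposition \ref{lower}, $M(t)\ge4CF(t)$ with probability bounded away from zero. The lower bound follows.

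(ii) Put $w=w_p(\delta)$ and $n=n_w$, so that $F(n)=w=\delta n$. By \eqref{Wrep}, we have to study
\[
W=\sup_{t\ge0}\{M(t)-\delta t\}.
\]

For the upper bound, let $t^*$ be the first time at which $M$ exceeds $x>0$. By fact (a) and Corollary \ref{reach}(i),
\[
(x-CF(t))\,\IP(t^*\le t)\le\IE[M(t);\,t^*\le t]\le CF(t).
\]
So $\IP(\sup_{s\le t}M(s)>x)\le CF(t)/x$. Apply this on $[0,n]$ and on the intervals $[2^kn,2^{k+1}n]$. By \eqref{Fgrowth},
\[
\IP(W>Lw)\le\frac CL+C\sum_{k\ge0}\frac{2^{k(d+1)/\alpha}}{L+2^k}.
\]
The right side tends to zero as $L\to\infty$, because $\alpha>d+1$.

For the lower bound, fix an integer $J$ and $\Lambda\ge2$, and put $t_j=\Lambda^{-j}n$. Build a path from successive stretches of durations $t_J,t_{J-1},\dots,t_1$, each optimal from the endpoint of the previous one. Their scores $X_j$ are independent, and $X_j$ has the law of $M(t_j)$. By Proposition \ref{lower} we can choose $J$ so that, with probability at least $1-\epsilon/4$,
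\[
X_j\ge4F(t_j)\qquad\text{for some }j\le J .
\]
This choice works for every $\Lambda$ once $\delta$ is small enough. By Corollary \ref{reach}(i) and \eqref{Fgrowth},
\[
\IP\Big(\sum_{i>j}|X_i|>F(t_j)\Big)\le C\Lambda^{-1/(\alpha-d)} .
\]
So we can choose $\Lambda$ such that, with probability at least $1-\epsilon/4$, this happens for no $j$. The stretch with score $X_j$ ends by time $2t_j$, and $\delta t_j\le F(t_j)$ since $F(t)/t$ is decreasing. On the intersection of the two good events,
\[
W\ge(4-1-2)F(t_j)\ge\Lambda^{-J}w .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Condition \eqref{R} holds because $\alpha<d+2$. The quantity $\delta=1/\lambda-H(0)$ is of order $\lambda_c-\lambda$. As $H$ is even,
\[
\{p:\lambda<\lambda_c(p)\}=\{p:\Delta_0(p)<2\delta\}.
\]
This set lies between $Q_0(\delta)$ and $2Q_0(\delta)$. So $\omega(\lambda)$ is of order $w_0(\delta)$, and Theorem \ref{thm2}(ii) applies.
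\end{proof}

\section{Regularity and proof of Theorem \ref{thm3}}\label{reg}

Let $d+1<\alpha<d+2$. Then \eqref{R} holds at every slope with $A=1$ and $b=\alpha-d-1$, so the preceding estimates are uniform over bounded sets of slopes. We now show the dependence on the slope in the notation. The bounds on $D^w$ from above and from below, together with convexity, force neighbouring sets $Q_p(\delta)$ to be comparable.

\begin{prop}\label{engulf}
For each $P$ there are $c_2,\delta_*>0$ such that, if $|p|\le P$, $\delta\le\delta_*$ and $r\in Q_p(\delta)$, then
\[
c_2Q_p(\delta)\subset Q_{p+r}(\delta)\subset3Q_p(\delta).
\]
\end{prop}

\begin{proof}
Convexity of $H$ gives
\[
\Delta_p(r'/2)\le\tfrac12\Delta_{p+r}(r')+\Delta_p(r),
\]
which implies the second inclusion.

Put $w=w_p(\delta)$ and $t=w/\delta$, so that $F_p(t)=w$. For any $u$, the mean $\IE h^u_p(t)$ is convex in $p$, and $\IE h^u_{p-r}(t)\le tH(p-r)$. Hence
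\[
D^u_{p+r}(t)\le2D_p^u(t)+t\Delta_p(r).
\]
Take $u=F_{p+r}(t)$. If $u\ge w$, then the left side is at least $cu$ by Proposition \ref{lower}, and the right side is at most $Cw$ by Corollary \ref{reach}(i). So in all cases $F_{p+r}(t)\le Cw$.

By the definition of $F_{p+r}$, this means that $w_{p+r}(C\delta)\le Cw_p(\delta)$. It follows that $|Q_{p+r}(C\delta)|\ge c|Q_p(\delta)|$, and so $|Q_{p+r}(\delta)|\ge c|Q_p(\delta)|$. A symmetric convex subset of $3Q_p(\delta)$ that misses a point of $c_2Q_p(\delta)$ lies in a slab that cuts out a fraction at most $Cc_2$ of its volume. Taking $c_2$ small gives the first inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) We may take $c_2<1$. For $r\in Q_p(\delta)$ and $\delta\le\delta_*$, Proposition \ref{engulf} gives
\begin{multline*}
\Delta_p((1+c_2)r)+\Delta_p((1-c_2)r)-2\Delta_p(r)\\
=\Delta_{p+r}(c_2r)+\Delta_{p-r}(c_2r)\le2\delta .
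\end{multline*}
Therefore
\begin{equation}\label{double}
(1+c_2)Q_p(\delta)\subset Q_p(4\delta).
\end{equation}
Iterating, $Q_p(\delta)$ has diameter at most $C\delta^\vartheta$ for some $\vartheta>0$. This gives the lower bound on $\Delta_p$, and with it strict convexity. It also follows from \eqref{double} that $\Delta_p(2r)\le C\Delta_p(r)$ for small $r$.

For small $r\ne0$ put $\delta=\Delta_{p+r/2}(r/2)$. Proposition \ref{engulf} at the slope $p+r/2$ shows that $c_2r/2\in Q_p(\delta)$. By the doubling just proved,
\begin{equation}\label{half}
\Delta_{p+r/2}(r/2)\ge c\,\Delta_p(r).
\end{equation}
Since
\[
\Delta_p(r)-2\Delta_p(r/2)=\Delta_{p+r/2}(r/2)+\Delta_{p-r/2}(r/2),
\]
we get $\Delta_p(r/2)\le(\frac12-c)\Delta_p(r)$. Iterating gives the upper bound on $\Delta_p$, after decreasing $\vartheta$ if necessary. So $H$ is differentiable everywhere and, being convex, it is $C^1$.

(ii) By (i), $\nabla H$ is continuous and injective. So $\mathfrak m(\cdot)=|\nabla H(\cdot)|$ is a locally finite measure that charges every ball. Write $Q_p=Q_p(\delta)$ with $\delta$ small, and let $\|\cdot\|$ be its support function. Let
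\[
g(r)=H(p+r)-H(p)-r\cdot\nabla H(p).
\]
For $r,r'\in Q_p$, doubling gives $r'\cdot\nabla g(r)\le g(r+r')\le C\delta$. So $\|\nabla g\|\le C\delta$ on $Q_p$. On the boundary of $Q_p$, \eqref{half} gives $g(r)\ge\Delta_{p+r/2}(r/2)\ge c\delta$. If $\|\xi\|<c\delta$, then $g(r)-r\cdot\xi$ has a minimum in the interior of $Q_p$, and so $\xi\in\nabla g(Q_p)$. Hence $\mathfrak m(p+Q_p)$ is of order $\delta^d/|Q_p|$, and
\[
\delta^{d+2}\,w_p(\delta)^{2(\alpha-d-1)}=\frac{\delta^d}{|Q_p|^2}\asymp\frac{\mathfrak m(p+Q_p)}{|Q_p|}.
\]
By Fubini's theorem, the integral of the right side over $I$ equals
\[
\int\mathfrak m(dq)\int_I\frac{\I_{q-p\in Q_p}}{|Q_p|}\,dp .
\]
By Proposition \ref{engulf}, the set $\{p:q-p\in Q_p\}$ lies between $q+c_2Q_q$ and $q+Q_q/c_2$, and on it $|Q_p|$ is of order $|Q_q|$. The diameters of these sets tend to zero with $\delta$. So the inner integral is at most $C$. It vanishes when $q$ is at distance more than one from $I$, and it is at least $c$ when $q$ lies in the concentric ball of half the radius. This proves (ii).
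\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald} D.~Aldous, Weak concentration for first passage percolation times, graph coverage times, and more general increasing set-valued processes, \emph{ALEA} \textbf{13} (2016).

\bibitem{Al} K.~S.~Alexander, Approximation of subadditive functions and convergence rates in limiting-shape results, \emph{Ann. Probab.} \textbf{25} (1997), 30--55.

\bibitem{BF} F.~Baccelli and S.~Foss, Poisson hail on a hot ground, \emph{J. Appl. Probab.} \textbf{48A} (2011), 343--366.

\bibitem{BSV} J.~Baslingker, D.~Spivak and B.~Vir\'ag, The shape function of last passage percolation up to constants, arXiv:2611.24319.

\bibitem{BBP} G.~Biroli, J.-P.~Bouchaud and M.~Potters, Extreme value problems in random matrix theory and other disordered systems, \emph{J. Stat. Mech.} (2007), P07019.

\bibitem{FKM} S.~Foss, T.~Konstantopoulos and T.~Mountford, Power law condition for stability of Poisson hail, \emph{J. Theoret. Probab.} \textbf{31} (2018); arXiv:1410.0911.

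\bibitem{GGN} S.~Ganguly, V.~Ginsburg and K.~Nam, Last passage percolation in hierarchical environments, arXiv:2411.08018.

\bibitem{GH} C.~E.~Guti\'errez and Q.~Huang, Geometric properties of the sections of solutions to the Monge--Amp\`ere equation, \emph{Trans. Amer. Math. Soc.} \textbf{352} (2000), 4381--4396.

\bibitem{HM} B.~Hambly and J.~B.~Martin, Heavy tails in last-passage percolation, \emph{Probab. Theory Related Fields} \textbf{137} (2007), 227--275.

\bibitem{JRS} C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen, Differentiability of the shape function in the planar corner growth model, arXiv:2611.33433.

\bibitem{Ki} J.~F.~C.~Kingman, The single server queue in heavy traffic, \emph{Proc. Cambridge Philos. Soc.} \textbf{57} (1961), 902--904.

\bibitem{Kr} J.~Krug, Kinetic roughening by exceptional fluctuations, \emph{J. Physique I} \textbf{1} (1991), 9--12.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

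\bibitem{JM} J.~B.~Martin, Linear growth for greedy lattice animals, \emph{Stochastic Process. Appl.} \textbf{98} (2002), 43--66.

\bibitem{Mau} B.~Maurey, Some deviation inequalities, \emph{Geom. Funct. Anal.} \textbf{1} (1991), 188--197.

\bibitem{MW} T.~Mountford and Z.~Wang, Stable systems with power law conditions for Poisson hail, arXiv:2102.07406.

\bibitem{O} OpenAI, Strict convexity and differentiability of the planar exponential first-passage limit shape, preprint (2026), github.com/openai/math.

\bibitem{S} T.~Sudijono, A linear variance bound for ballistic deposition, arXiv:2609.24056.

\bibitem{Z} Y.-C.~Zhang, Growth anomaly and its implications, \emph{Physica A} \textbf{170} (1990), 1--13.

\end{thebibliography}

\end{document}
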